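\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\boldsymbol{\eta}}

\begin{document}

\title{On free convolution powers and multipliers of free cumulants.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital $C^*$-algebra and $\eta:A\to A$ a linear map. We show that the $\eta$-convolution powers of all positive $A$-valued distributions of a single variable are positive if and only if $\eta=0$ or $\eta-\id$ is completely positive. More generally, we determine the sequences of linear maps $(\eta_k)$ for which composing the $k$-th free cumulant with $\eta_k$ preserves positivity. They are the sums of dilated convolution powers, a semicircular term and a shift. This holds for every $A$ and every fixed number of variables, except for one scalar variable, where we show that it is false.
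\end{abstract}
\maketitle

\section{Introduction.}

This note concerns linear operations on free cumulants that send positive $A$-valued distributions to positive ones. Nica and Speicher \cite{NS96} showed that, for $A=\C$, multiplication by a number $t\ge1$ is such an operation. Anshelevich, Belinschi, F\'evrier and Nica \cite{ABFN} replaced $t$ by a map $\eta:A\to A$, and proved that the resulting power $\mu^{\boxplus\eta}$ of a positive distribution is positive whenever $\eta-\id$ is completely positive. Shlyakhtenko \cite{Sh13} realized this power as the distribution of $v^*Xv$, for a suitable $v$ free from $X$ over $A$. Charlesworth and Jekel \cite{CJ} later extended this to a wider class of operators $v$.

A converse is also proved in \cite{Sh13}. If $\eta\neq0$ is completely positive and $\eta-\id$ is not, then for some $s$ there is an $s$-tuple whose $\eta$-power is not positive. The number $s$ depends on the matrix size at which positivity of $\eta-\id$ fails. The converse is quoted in this multivariate form in \cite{CJ}, and we know of no stronger one.

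We first show that one variable is always enough, and that no assumption on $\eta$ is needed (Theorem \ref{thm:one}). The obstruction is visible in the moments of order at most four of a power of a Bernoulli distribution.

Our main result allows the exponent to depend on the order of the cumulant. We ask for which sequences $(\eta_k)$ the substitution $\omega_k\mapsto\eta_k\circ\omega_k$ preserves positivity of $s$-tuples, with $s$ fixed. This is an analogue for free cumulants of the multiplier problem of P\'olya and Schur \cite{PS}. Theorem \ref{thm:main} says that, unless $A=\C$ and $s=1$, the answer is
\[
\eta_k=\sum_{t\in S}t^k\theta_t\qquad(k\ge3),
\]
where $S$ is a discrete subset of $\mathbb R\setminus\{0\}$, each $\theta_t-\id$ is completely positive, $\eta_2$ dominates $\sum t^2\theta_t$, and $\eta_1$ preserves self-adjointness. Convolution powers correspond to $S=\{1\}$.

The exception is real. In one scalar variable the sequence $\eta_k=2+\frac1{k-1}$ preserves positivity, although it is not of this form (Theorem \ref{thm:exc}). We do not obtain a full list of the multipliers in that case.

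\subsection{$A$-valued distributions and positivity.}

Background can be found in \cite{Sp}. Throughout, $A$ is a unital $C^*$-algebra. For linear maps on $A$ we write $\alpha\ge\beta$ if $\alpha-\beta$ is completely positive. Recall that $\alpha\geq0$ if and only if $\sum c_i^*\alpha(b_i^*b_j)c_j\ge0$ for all finite families $b_j,c_j\in A$.

A distribution of an $s$-tuple is a unital $A$-bimodule map $\mu:A\langle Y_1,\dots,Y_s\rangle\to A$, where the letters $Y_i$ are self-adjoint. It is \emph{positive} if it is the joint distribution of self-adjoint elements of a $C^*$-algebra with a conditional expectation onto $A$. In that case
\begin{equation}\label{eq:CS}
\mu(W^*W)\ge\mu(W^*)\mu(W)\ge0
\end{equation}
for every polynomial $W$. For $s=1$, a distribution $\mu$ is positive if and only if $\mu(W^*W)\ge0$ for all $W$ and its moments are exponentially bounded, that is, $\|\mu(Ya_1\cdots a_{k-1}Y)\|\le C^k\prod\|a_j\|$ for some $C$ \cite[Proposition 1.2]{PV}.

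\subsection{Free cumulants and multipliers.}

Let $\sigma_k$, $k\geq1$, be $A$-valued maps on the monomials $Y_{i_1}a_1\cdots a_{k-1}Y_{i_k}$, multilinear in the $a_j$. For a non-crossing partition $\pi\in NC(k)$ of the letters, $\sigma_\pi$ denotes the usual nested evaluation. The free cumulants $\omega_k^\mu$ are determined by the formula $\mu=\sum_{\pi\in NC(k)}\omega^\mu_\pi$ on these monomials. They are additive for sums of free variables. They are exponentially bounded if and only if the moments are, since $|NC(k)|$ and the M\"obius function of $NC(k)$ are bounded by $4^k$.

A \emph{multiplier} is a sequence $\bE=(\eta_k)_{k\ge1}$ of linear maps $A\to A$. No continuity is assumed. We define $\mu^{\boxplus\bE}$ by
\[
\omega_k^{\mu^{\boxplus\bE}}=\eta_k\circ\omega_k^\mu .
\]
A constant sequence gives the convolution power $\mu^{\boxplus\eta}$. We say that $\bE$ \emph{preserves positivity in $s$ variables} if $\mu^{\boxplus\bE}$ is positive for every positive distribution $\mu$ of an $s$-tuple. It then does so in fewer variables, as one sees by padding with zeros.

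\subsection{Test distributions.}\label{sub:test}

We will use the Boolean Fock space model (see \cite[\S2]{PV} and \cite[\S7]{ABFN}). Let $H$ be a Hilbert $A,A$-bimodule, with inner product linear in the second variable. Let $\zeta_1,\dots,\zeta_s\in H$, and let $T_1,\dots,T_s$ be self-adjoint adjointable operators on $H$. For $\varepsilon>0$, define self-adjoint operators on $A\oplus H$ by
\[
X_i(a\oplus u)=\sqrt\varepsilon\,\langle\zeta_i,u\rangle\oplus(T_iu+\sqrt\varepsilon\,\zeta_ia).
\]
Their distribution $\mu_\varepsilon$ with respect to the vector $1\oplus0$ is positive. Put $\sigma_1=0$ and, for $k\ge2$,
\[
\sigma_k(Y_{i_1}a_1\cdots a_{k-1}Y_{i_k})=\langle\zeta_{i_1},a_1T_{i_2}a_2\cdots T_{i_{k-1}}a_{k-1}\zeta_{i_k}\rangle .
\]
Expanding a moment according to the successive returns to the summand $A$ gives
\begin{equation}\label{eq:boolean}
\mu_\varepsilon=\sum_{\pi}\varepsilon^{|\pi|}\sigma_\pi ,
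\end{equation}
where $\pi$ runs over the partitions of the letters into intervals.

Any $\alpha\geq0$ can be written as $\alpha(a)=\langle\zeta,a\zeta\rangle$. Taking $s=1$, $T=0$ and $\varepsilon=1$ then gives the \emph{Bernoulli distribution with variance $\alpha$}. Its odd moments vanish, and
\[
\mu(YaY)=\alpha(a),\qquad\mu(YaYbYcY)=\alpha(a)b\alpha(c).
\]

\section{A realization of admissible multipliers.}

Call $\bE$ \emph{admissible} if $\eta_1$ maps self-adjoint elements to self-adjoint elements, and there are a set $S\subset\mathbb R\setminus\{0\}$, possibly empty, and maps $\theta_t:A\to A$, $t\in S$, such that
\begin{enumerate}
\item[(a)] $\theta_t\ge\id$ for each $t\in S$;
\item[(b)] $\eta_2\ge\sum_{t\in F}t^2\theta_t$ for every finite $F\subset S$, including $F=\emptyset$;
\item[(c)] $\eta_k=\sum_{t\in S}t^k\theta_t$ for $k\ge3$.
\end{enumerate}
By (a) and (b), $\sum_{t\in S}t^2\le\|\eta_2(1)\|$. So $S$ is bounded and can accumulate only at $0$. Separating positive and negative $t$, we get
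\begin{equation}\label{eq:tail}
\Big\|\sum_{t\in F}t^k\theta_t\Big\|\le2\|\eta_2(1)\|\max_{t\in F}|t|^{k-2}
\end{equation}
for finite nonempty $F$ and $k\geq 3$. Thus the series in (c) converges in norm.

\begin{prop}\label{prop:suff}
An admissible multiplier preserves positivity in any number of variables.
\end{prop}

\begin{proof}
Let first $s=1$, and let $\mu$ be positive. Fix a finite $F\subset S$. For $t\in F$, let $X_t$ realize $\mu^{\boxplus\theta_t}$. This is possible by (a) and the theorem of \cite{ABFN,Sh13} recalled above. The map $\omega_2^\mu$ is completely positive, so by (b) there is a centered $A$-valued semicircular element $G_F$ with variance $(\eta_2-\sum_{t\in F}t^2\theta_t)\circ\omega_2^\mu$ \cite{Sp}. Take all these variables free over $A$, and put
\[
X_F=a_F+G_F+\sum_{t\in F}tX_t ,
\]
where $a_F=a_F^*\in A$ is chosen to make the mean equal to $\eta_1(\omega_1^\mu)$.

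The second cumulant of $X_F$ is $\eta_2\circ\omega_2^\mu$, and for $k\ge3$ its $k$-th cumulant is $\sum_{t\in F}t^k\theta_t\circ\omega_k^\mu$. As $F$ increases to $S$, the moments of $X_F$ therefore converge in norm to those of $\nu=\mu^{\boxplus\bE}$. Hence $\nu(W^*W)\ge0$ for all $W$. By \eqref{eq:tail} the cumulants of $\nu$ are exponentially bounded, so $\nu$ is positive.

For general $s$ we pass to matrices, as in \cite{Sh13}. Let $\tilde\mu$ be the $M_s(A)$-valued distribution of $\operatorname{diag}(Y_1,\dots,Y_s)$. Its cumulants are computed entrywise from the joint cumulants of $\mu$. So passing from $\mu$ to $\mu^{\boxplus\bE}$ corresponds to applying to $\tilde\mu$ the multiplier $(\id_s\otimes\eta_k)$, which is again admissible. If $Z$ realizes the result, then the elements $e_{1i}Ze_{i1}$ of the corner cut out by $e_{11}$ realize $\mu^{\boxplus\bE}$.
\end{proof}

\section{A converse in one variable.}

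We begin with constant multipliers, for which there is a short argument that covers every $A$.

\begin{thm}\label{thm:one}
Let $\eta:A\to A$ be linear and fix $s\ge1$. Then $\mu^{\boxplus\eta}$ is positive for every positive distribution $\mu$ of an $s$-tuple if and only if $\eta=0$ or $\eta\ge\id$.

For any other $\eta$, there are a Bernoulli distribution $\mu$ of one variable and a polynomial $W$ of degree at most two such that $\mu^{\boxplus\eta}(W^*W)\not\ge0$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{prop:suff} with $S=\emptyset$ or $S=\{1\}$. It remains to prove the last assertion. Let $\mu$ be Bernoulli with variance $\alpha$, and put $\nu=\mu^{\boxplus\eta}$ and $\psi=\eta-\id$. We assume that $\eta\ne0$ and $\psi\not\ge0$.

For $\alpha=\id$ and $W=\sum b_jYc_j$ we have $\nu(W^*W)=\sum c_i^*\eta(b_i^*b_j)c_j$. So we are done unless $\eta\ge0$, which we now assume. Then $\eta(1)\ne0$.

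The fourth cumulant of $\mu$ is $-\alpha(a\alpha(b)c)$. Therefore
\[
\nu(YaYbYcY)=\eta\alpha(a)\,b\,\eta\alpha(c)+\eta\alpha\big(a\,\psi\alpha(b)\,c\big).
\]
(All powers of Bernoulli distributions are described in \cite{AW}.) For $W=\sum b_j\big(Yc_jY-\eta\alpha(c_j)\big)$ this gives
\begin{equation}\label{eq:four}
\nu(W^*W)=\eta\alpha\Big(\sum c_i^*\,\psi\alpha(b_i^*b_j)\,c_j\Big).
\end{equation}

Choose $b_j,c_j$ so that the self-adjoint element $m=\sum c_i^*\psi(b_i^*b_j)c_j$ has a nonzero negative part $m_-$. Put $r=m_-^{1/2}$, so that $rmr=-r^4$. Choose a state $\phi$ with $\phi(r^4)>0$, and take $\alpha=\id+\delta\phi(\cdot)1$ with $\delta\ge0$. After replacing each $c_j$ by $c_jr$, formula \eqref{eq:four} reads
\[
\nu(W^*W)=\eta\alpha(-r^4+\delta\,rm'r),
\]
where $m'=\sum\phi(b_i^*b_j)c_i^*\psi(1)c_j$ is self-adjoint.

If $\eta(r^4)\ne0$, take $\delta=0$. If $\eta(r^4)=0$, then $\eta(r^2)=0$ by the Schwarz inequality. Since $\pm rm'r\le\|m'\|r^2$, also $\eta(rm'r)=0$. Thus
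\[
\nu(W^*W)=\delta\big(-\phi(r^4)+\delta\phi(rm'r)\big)\eta(1),
\]
which is not positive for small $\delta>0$.
\end{proof}

\begin{rem}
The zero map sends every distribution to that of the zero tuple. It should therefore be excluded from the statement of \cite[Theorem 3.1]{Sh13}. Theorem \ref{thm:one} shows that no other map has to be excluded.
\end{rem}

\section{A converse for multipliers.}

In \S\ref{sub:exp}--\S\ref{sub:key} we assume that $\bE$ preserves positivity in $s$ variables. We apply it to the distributions $\mu_\varepsilon$ of \S\ref{sub:test} and expand in $\varepsilon$. The first order shows that the $\eta_k$ are the moments of a measure whose values are completely positive maps. The second order forces this measure to be atomic away from $0$.

\subsection{Expansion to second order.}\label{sub:exp}

By a \emph{word} of degree $n\geq1$ we mean a monomial $w=a_0Y_{i_1}a_1\cdots a_{n-1}Y_{i_n}$ ending in a letter. Let $\mathcal W$ be the span of the words. With $x$ a central real variable, put
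\[
[w]=a_0T_{i_1}a_1\cdots T_{i_{n-1}}a_{n-1}\zeta_{i_n}\in H,\qquad[w]_x=x^n[w]\in H[x].
\]
If $w,w'$ have degrees $m,n$, then $\sigma_{m+n}(w^*w')=\langle[w],[w']\rangle$.

Cutting $w$ immediately after its $j$-th letter, $1\le j<n$, writes it as a product $w_{\le j}w_{>j}$ of two words. Put
\[
Dw=\sum_{j=1}^{n-1}[w_{\le j}]_y\otimes[w_{>j}]_x\in yH[y]\otimes_{\C}xH[x],
\]
the tensor product being algebraic. Both $[\,\cdot\,]_x$ and $D$ extend linearly to $\mathcal W$, and
\[
[PW]_x=P(xT_1,\dots,xT_s)[W]_x
\]
for any polynomial $P$ and any $W\in\mathcal W$. Finally, define an $A$-valued sesquilinear form $Q$ by
\begin{multline*}
Q(y^mu\otimes x^nv,\ y^{m'}u'\otimes x^{n'}v')\\
=\eta_{n+n'}\big(\langle v,\eta_{m+m'}(\langle u,u'\rangle)v'\rangle\big)
-\eta_{m+m'+n+n'}\big(\langle v,\langle u,u'\rangle v'\rangle\big).
\end{multline*}
It depends only on $H$ and $\bE$.

Let $\nu_\varepsilon=\mu_\varepsilon^{\boxplus\bE}$. All moments and cumulants of $\mu_\varepsilon$ and $\nu_\varepsilon$ are polynomials in $\varepsilon$. A non-crossing partition with two blocks either consists of two intervals, or is \emph{nested}, meaning that the first and last letters lie in one block. Comparing \eqref{eq:boolean} with the moment-cumulant formula, we obtain
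\[
\omega_k^{\mu_\varepsilon}=\varepsilon\sigma_k-\varepsilon^2\sum_{\pi\text{ nested}}\sigma_\pi+O(\varepsilon^3).
\]
Write $\tau_k=\eta_k\circ\sigma_k$. On monomials $Y_{i_1}a_1\cdots a_{k-1}Y_{i_k}$ it follows that
\begin{equation}\label{eq:expand}
\nu_\varepsilon=\varepsilon\tau_k+\varepsilon^2\Big(\sum_{\pi\in NC(k),\,|\pi|=2}\tau_\pi-\sum_{\pi\text{ nested}}\eta_k\circ\sigma_\pi\Big)+O(\varepsilon^3).
\end{equation}

\begin{lem}\label{lem:second}
If $W\in\mathcal W$ and $[W]_x=0$, then $Q(DW,DW)\ge0$.
\end{lem}

\begin{proof}
The hypothesis says that $[W_n]=0$ for each homogeneous component $W_n$ of $W$. So the coefficient of $\varepsilon$ in $\nu_\varepsilon(W^*W)$, which is $\sum\eta_{m+n}(\langle[W_m],[W_n]\rangle)$, vanishes. By \eqref{eq:CS}, the coefficient of $\varepsilon^2$ in
\[
\nu_\varepsilon(W^*W)-\nu_\varepsilon(W^*)\nu_\varepsilon(W)
\]
is positive. We show that it equals $Q(DW,DW)$.

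Let $w$ and $w'$ be words occurring in $W_m$ and $W_n$. Denote by $L$ the set of letters of $w^*w'$ coming from $w^*$, and by $L'$ the set of those coming from $w'$. A two-block partition in \eqref{eq:expand} is determined by the block $I$ that misses the first letter, and $I$ is an interval. There are four cases.

(i) $I=L'$. The contribution is the coefficient of $\varepsilon^2$ in $\nu_\varepsilon(w^*)\nu_\varepsilon(w')$, and it cancels.

(ii) $I\subsetneq L'$. The other block contains $L$ and at least one more letter. The contribution is a sum of terms $\eta_r(\langle[w],u\rangle)c$, where $r$, $u\in H$ and $c\in A$ depend only on $m$, $I$ and $w'$. Summing over the words $w$ of $W_m$ gives zero.

(iii) $I\subset L$ or $I\supsetneq L'$. One block contains $L'$ and at least one more letter. The contribution is a sum of terms $c\,\eta_r(\langle u,[w']\rangle)$, where $r,u,c$ depend only on $n$, $I$ and $w$. Summing over the words $w'$ of $W_n$ gives zero.

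(iv) $I$ meets $L$ and $L'$, and misses the last letter. Then $I$ is the set of letters of $(w_{\le i})^*w'_{\le j}$ for some $1\le i<m$ and $1\le j<n$. The partition is nested, and its two contributions to \eqref{eq:expand} add up to
\[
Q\big([w_{\le i}]_y\otimes[w_{>i}]_x,\ [w'_{\le j}]_y\otimes[w'_{>j}]_x\big).
\]
The sum of these over $i,j,w,w'$ is $Q(DW,DW)$.
\end{proof}

\subsection{The measure associated to a multiplier.}

The next lemma follows the familiar argument for conditional positivity of the cumulants of an infinitely divisible distribution; compare \cite[\S3]{PV}.

\begin{lem}\label{lem:Phi}
There are $R>0$ and a completely positive map $\Phi:C([-R,R],A)\to A$ such that $\Phi(x^ka)=\eta_{k+2}(a)$ for all $k\ge0$ and $a\in A$.
\end{lem}

\begin{proof}
Define $\Phi$ on $A[x]$ by this formula. Use one variable, with $H=A$, $T=1$ and $\zeta=1$. For $f=\sum x^ka_k$ put $W_f=\sum a_kY^{k+1}$. If $W=\sum W_{f_j}c_j$, then \eqref{eq:expand} gives
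\[
0\le\nu_\varepsilon(W^*W)=\varepsilon\sum c_i^*\Phi(f_i^*f_j)c_j+O(\varepsilon^2).
\]
So $\langle f\otimes c,f'\otimes c'\rangle=c^*\Phi(f^*f')c'$ is a semi-inner product on $A[x]\otimes A$.

A scalar free Poisson variable of rate $1$ that commutes with $A$ has $A$-valued cumulants $a_1\cdots a_{k-1}$. The image of its distribution under $\bE$ is positive, and so has exponentially bounded cumulants. Hence $\|\eta_k\|\le R^k$ for $k\geq2$ and some $R$.

For $v\in A[x]\otimes A$ and a state $\chi$ on $A$, the sequence $\chi(\langle v,x^kv\rangle)$ is then positive definite and $O(R^k)$. It is therefore the moment sequence of a measure on $[-R,R]$, and so $\langle xv,xv\rangle\le R^2\langle v,v\rangle$. On the completed module, $x$ is thus a self-adjoint operator of norm at most $R$ which commutes with the left action of $A$. We obtain a representation of $C([-R,R],A)$, and its coefficient at the vector $1\otimes1$ extends $\Phi$.
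\end{proof}

\subsection{The key inequality.}\label{sub:key}

We need an elementary fact about states.

\begin{lem}\label{lem:states}
Let $A\ne\C$ and $m=(m_{ij})\in M_n(A)$. Suppose that $\sum\phi(h_i^*m_{ij}h_j)\ge0$ for every non-multiplicative state $\phi$ and all $h_1,\dots,h_n\in\ker\phi$. Then $m\ge0$.
\end{lem}

\begin{proof}
Let $(\pi_1,K_1,e_1)$ be the GNS triple of a pure state. Since $A\neq\C$, there is a different pure state, with triple $(\pi_0,K_0,e_0)$. For $\delta>0$, the vector $e_0\oplus\delta e_1$ is separating for the commutant of $\pi=\pi_0\oplus\pi_1$. Indeed, this is clear if $\pi_0$ and $\pi_1$ are inequivalent. If they are equivalent and we identify them, the commutant is $M_2(\C)$ and $e_0,e_1$ are linearly independent.

So $e_0\oplus\delta e_1$ is cyclic. The state $\phi$ it defines is not multiplicative, because its GNS space has dimension at least two. The vectors $\pi(h)(e_0\oplus\delta e_1)$, $h\in\ker\phi$, are dense in $(e_0\oplus\delta e_1)^\perp$. Hence $\sum\langle v_i,\pi(m_{ij})v_j\rangle\ge0$ for all $v_j$ in this subspace.

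Given $w_j\in K_1$, let $v_j$ be the projection of $0\oplus w_j$ onto this subspace, and let $\delta\to0$. We get $\sum\langle w_i,\pi_1(m_{ij})w_j\rangle\ge0$. Since $\pi_1$ was an arbitrary irreducible representation, $m\ge0$.
\end{proof}

\begin{prop}\label{prop:key}
Assume that $A\ne\C$ or $s\ge2$. Let $f,g\in C[-R,R]$ be non-negative functions vanishing at $0$, and let $\chi$ be a state on $A$. Then
\begin{equation}\label{eq:key}
\chi(\Phi(g))\,\Phi(f\,\cdot\,)\ \ge\ \chi(\Phi(x^2fg))\,\id .
\end{equation}
\end{prop}

\begin{proof}
By uniform approximation we may assume that $f=x^2p(x)^2$ and $g=x^2q(x)^2$, with $p,q$ real polynomials.

Suppose first that $A=\C$ and $s\geq2$. Use two variables. Let $\zeta_1,\zeta_2$ be the standard basis of $H=\C^2$, and let $T_i$ be the projection onto $\zeta_i$. For $W=p(Y_1)Y_1^2q(Y_2)Y_2^2$ we have $[W]_x=0$. Only the cut between the two kinds of letters contributes to $DW$, so $DW=y^2p(y)\zeta_1\otimes x^2q(x)\zeta_2$. Lemma \ref{lem:second} gives $\Phi(g)\Phi(f)-\Phi(x^2fg)\ge0$, as required.

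Now let $A\ne\C$, and use one variable. Let $\phi$ be a non-multiplicative state, with GNS triple $(\pi,K,e)$. The subspace $\ker\phi$ has codimension one and is not a left ideal. So we can write $1=\sum_lr_ld_l$, a finite sum with $\phi(d_l)=0$. Put
\[
Z=\sum_lr_lYd_l\in A\langle Y\rangle .
\]
Let $H=H_1\oplus H_2$, where $H_1=A$, and $H_2=K\otimes A$ has left action $\pi\otimes1$. Let $P_e$ be the projection onto $\C e$. For $\lambda>0$ put
\[
\xi_1=1\in H_1,\quad\xi_2=e\otimes1\in H_2,\quad\zeta=\xi_1+\xi_2,\quad T=\lambda\oplus(P_e\otimes1).
\]
Both $T$ and the left action of $A$ preserve $H_1$ and $H_2$. Moreover,
\begin{equation}\label{eq:rel}
\begin{gathered}
Z(T)=T=\lambda\ \text{ on }H_1,\qquad Z(T)T=0\ \text{ on }H_2,\\
T\xi_2=\xi_2,\qquad Z(T)\xi_2=0,\qquad Th\xi_2=0\ \text{ for }h\in\ker\phi .
\end{gathered}
\end{equation}

Given $b_1,\dots,b_n\in A$ and $h_1,\dots,h_n\in\ker\phi$, consider
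\[
W=\sum_jb_j\,p(Y/\lambda)\,(Z/\lambda)\cdot Y\cdot h_j\,(Y-Z)\,q(Y)\,Y .
\]
We call the letter set off by dots the middle letter. By \eqref{eq:rel},
\[
[(Y-Z)q(Y)Y]_x=x^2q(x)\xi_2,\qquad[Yh_j(Y-Z)q(Y)Y]_x=0 .
\]
In particular $[W]_x=0$. We compute $DW$ by sorting the cuts into four kinds.

\begin{itemize}
\item A cut to the left of the middle letter contributes $0$, since the vector of its right part is $0$.
\item The cut after the middle letter contributes
\[
\Psi=\sum_jy^2p(y)\,b_j\xi_1\otimes x^2q(x)\,h_j\xi_2 .
\]
\item The cut after the letter of $Y-Z$ contributes
\[
\lambda\sum_j\sum_{(r,d)}y^3p(y)\,b_jh_jr\xi_1\otimes x\,d\big(q(\lambda x)\xi_1+q(x)\xi_2\big),
\]
where $(r,d)$ runs over $(1,1)$ and the pairs $(-r_l,d_l)$.
\item A cut after a letter of $q(Y)$ contributes $0$. The vector of its left part involves the operator $Z(T)Th_j(T-Z(T))$, which vanishes on both $H_1$ and $H_2$.
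\end{itemize}

Thus $DW$ is a polynomial in $\lambda$ with constant term $\Psi$. The form $Q$ does not depend on $\lambda$. Letting $\lambda\to0$ in Lemma \ref{lem:second}, we get $Q(\Psi,\Psi)\ge0$. Since $\langle h_i\xi_2,ah_j\xi_2\rangle=\phi(h_i^*ah_j)1$, this reads
\[
\Phi(g)\sum_{i,j}\phi\big(h_i^*\Phi(fb_i^*b_j)h_j\big)-\Phi(x^2fg)\sum_{i,j}\phi(h_i^*b_i^*b_jh_j)\ge0 .
\]
Apply $\chi$, and then Lemma \ref{lem:states} with
\[
m_{ij}=\chi(\Phi(g))\,\Phi(fb_i^*b_j)-\chi(\Phi(x^2fg))\,b_i^*b_j .
\]
The matrix $(m_{ij})$ is positive for every choice of the $b_j$, which is \eqref{eq:key}.
\end{proof}

\subsection{The main result.}

\begin{thm}\label{thm:main}
Let $A$ be a unital $C^*$-algebra and fix $s\ge1$. Assume that $A\ne\C$ or $s\ge2$. Then a multiplier preserves positivity in $s$ variables if and only if it is admissible. In that case it preserves positivity in any number of variables.
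\end{thm}

\begin{proof}
In view of Proposition \ref{prop:suff}, we need only show that a multiplier $\bE$ which preserves positivity in $s$ variables is admissible. Applying it to a constant variable $a=a^*\in A$ shows that $\eta_1(a)$ is self-adjoint.

Let $\Phi$ be as in Lemma \ref{lem:Phi}. Each state $\chi$ on $A$ gives a positive measure $f\mapsto\chi(\Phi(f))$ on $[-R,R]$. Let $\Sigma$ be the smallest closed set that supports all of these measures, and put $S=\Sigma\setminus\{0\}$. For scalar $f$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:supp}
\|\Phi(fa)\|\le\|\Phi(1)\|\,\|a\|\sup_\Sigma|f| .
\end{equation}

Let $t\in S$, and let $f\ge0$ be continuous with $f(0)=0$. Take $g\ge0$ with $g(t)>0$, supported in a small neighborhood of $t$. There is a state $\chi$ with $\chi(\Phi(g))>0$. The ratio $\chi(\Phi(x^2fg))/\chi(\Phi(g))$ is an average of $x^2f(x)$ over the support of $g$. Shrinking this support, we conclude from \eqref{eq:key} that
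\begin{equation}\label{eq:atom}
\Phi(f\,\cdot\,)\ge t^2f(t)\,\id .
\end{equation}

Applying \eqref{eq:atom} to bump functions with disjoint supports gives $\sum_{t\in F}t^2\le\|\Phi(1)\|$ for every finite $F\subset S$. So $S$ can accumulate only at $0$. We may therefore choose continuous functions $0\le f_t\le1$, $t\in S$, with disjoint supports, such that $f_t(t)=1$ and $f_t$ vanishes at $0$ and on $S\setminus\{t\}$. Put
\[
\theta_t(a)=t^{-2}\Phi(f_ta).
\]
Condition (a) is \eqref{eq:atom}. Condition (b) holds because
\[
\eta_2-\sum_{t\in F}t^2\theta_t=\Phi\Big(\big(1-\sum_{t\in F}f_t\big)\,\cdot\,\Big)\ge0 .
\]
For $k\ge3$, the functions $\sum_{t\in F}t^{k-2}f_t$ converge to $x^{k-2}$ uniformly on $\Sigma$ as $F$ increases to $S$. Together with \eqref{eq:supp}, this gives (c).
\end{proof}

\section{The case of one scalar variable.}

One would like to drop the assumption that $A\neq\C$ or $s\ge2$ from Theorem \ref{thm:main}. This cannot be done.

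\begin{thm}\label{thm:exc}
Let $A=\C$, $d>0$ and $c\ge1+d$. Let $\eta_1$ be real, and let
\[
\eta_k=c+\frac d{k-1}\qquad(k\ge2).
\]
Then $\bE$ preserves positivity in one variable. It is not admissible, and so it does not preserve positivity in two variables.
\end{thm}

\begin{proof}
Suppose that $\bE$ were admissible. Since $\eta_{2k}$ is bounded, we would have $S\subset[-1,1]$. The points of $S$ other than $\pm1$ stay away from $\pm1$, so $\eta_{2k}$ would converge at a geometric rate. It does not. By Theorem \ref{thm:main}, $\bE$ does not preserve positivity in two variables.

Now let $\mu$ be a compactly supported probability measure on $\mathbb R$, with free cumulants $\omega_k$. A translation changes only $\omega_1$, so we may assume that $\omega_1=0$. For a measure or density $m$ write $G_m(z)=\int(z-x)^{-1}dm(x)$. Put $F=1/G_\mu$ and, for large $w$,
\[
\varphi(w)=\sum_{k\ge2}\omega_kw^{1-k},\qquad L(w)=\sum_{k\ge2}\frac{\omega_k}{k-1}w^{1-k}.
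\]
Then $\varphi(F(z))=z-F(z)$ for large $z$; this relation characterizes the free cumulants. By the Nevanlinna representation, $z-F(z)$ is the Cauchy transform of a finite positive measure with compact support. We claim that the same is true of
\[
\Lambda(z)=\varphi(F(z))+L(F(z)).
\]

Since $L'(w)=-\varphi(w)/w$, we have $\Lambda'(z)=1-zF'(z)/F(z)$. We use the exponential representation that underlies the Markov--Krein correspondence \cite{Ke}. On the upper half-plane $0<\arg F<\pi$, and $F(z)/z=1+O(z^{-2})$ at infinity. Hence
\[
\log\frac{F(z)}z=-G_h(z),\qquad h(x)=\frac1\pi\arg F(x+i0)-1_{(-\infty,0)}(x).
\]
The function $h$ is bounded and compactly supported, $xh(x)\ge0$, and $\int h=0$. It follows that
\[
\ell(x)=\int_x^\infty h=-\int_{-\infty}^xh
\]
is non-negative and compactly supported. Now $zG_h=G_{xh}$, and $G_\ell'=-G_h$ by integration by parts. Therefore
\[
\Lambda'=zG_h'=(zG_h)'-G_h=(G_{xh}+G_\ell)' .
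\]
Both $\Lambda$ and $G_{xh+\ell}$ vanish at infinity, so they are equal. This proves the claim.

Since $c\geq1+d$, it follows that
\[
M(z)=(c-1-d)(z-F(z))+d\Lambda(z)
\]
is the Cauchy transform of a finite positive measure with compact support. By the free L\'evy--Khintchine theorem \cite[Theorem 13.16]{NS06}, the moments of this measure are the free cumulants of orders $2,3,\dots$ of a centered, compactly supported probability measure $\rho$. Thus $F_\rho=1/G_\rho$ satisfies $F_\rho(z)+M(F_\rho(z))=z$ for large $z$.

The function $F\circ F_\rho$ maps the upper half-plane to itself. Near infinity it is analytic, real on the real axis, and equal to $z+O(1/z)$. So it equals $1/G_\nu$ for a centered, compactly supported probability measure $\nu$, namely Muraki's monotone convolution of $\mu$ and $\rho$. For large $z$, put $u=F_\rho(z)$ and $w=F(u)$. Then
\begin{align*}
z=u+M(u)&=w+\varphi(w)+(c-1-d)\varphi(w)+d\big(\varphi(w)+L(w)\big)\\
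&=w+c\varphi(w)+dL(w).
\end{align*}
Hence the $k$-th free cumulant of $\nu$ is $(c+\frac d{k-1})\omega_k$ for every $k\geq2$. That is, $\nu=\mu^{\boxplus\bE}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFN} M. Anshelevich, S. T. Belinschi, M. F\'evrier and A. Nica, \emph{Convolution powers in the operator-valued framework}, Trans. Amer. Math. Soc. \textbf{365} (2013); arXiv:1107.2894.

\bibitem{AW} M. Anshelevich and J. D. Williams, \emph{Operator-valued Jacobi parameters and examples of operator-valued distributions}, arXiv:1412.1280.

\bibitem{CJ} I. Charlesworth and D. Jekel, \emph{Operator models and analytic subordination for operator-valued free convolution powers}, arXiv:2501.09690.

\bibitem{Ke} S. Kerov, \emph{Interlacing measures}, in Kirillov's Seminar on Representation Theory, Amer. Math. Soc. Transl. Ser. 2, vol. 181, 1998.

\bibitem{NS96} A. Nica and R. Speicher, \emph{On the multiplication of free $N$-tuples of noncommutative random variables}, Amer. J. Math. \textbf{118} (1996), 799--837.

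\bibitem{NS06} A. Nica and R. Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem{PS} G. P\'olya and I. Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. \textbf{144} (1914), 89--113.

\bibitem{PV} M. Popa and V. Vinnikov, \emph{Non-commutative functions and the non-commutative free L\'evy--Hin\v{c}in formula}, Adv. Math. \textbf{236} (2013); arXiv:1007.1932.

\bibitem{Sh13} D. Shlyakhtenko, \emph{On operator-valued free convolution powers}, Indiana Univ. Math. J. \textbf{62} (2013); arXiv:1110.5127.

\bibitem{Sp} R. Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. \textbf{132} (1998), no. 627.

\end{thebibliography}

\end{document}
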